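# The semi-Riemannian Morse index theorem by broken Jacobi fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Piccione–Tausk index theorem for geodesics in semi-Riemannian manifolds of arbitrary index. One identity of linear algebra, applied twice, shows that both sides of their formula compute the index of the index form on a finite-dimensional space of broken Jacobi fields, up to an explicit constant. The only infinite-dimensional tools are the Poincaré inequality on an interval and the Riesz representation theorem.

## 1. Introduction

### The theorem

Let $(M,g)$ be an $n$-dimensional semi-Riemannian manifold of index $k$. Let $\gamma:[a,b]\to M$ be a geodesic leaving a submanifold $\mathcal P$ orthogonally, and assume that $g$ is nondegenerate on $P=T_{\gamma(a)}\mathcal P$. Write $\sigma$ for the second fundamental form of $\mathcal P$ in the direction $\dot\gamma(a)$, and write the Jacobi equation as $v''=Rv$. The index form

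$$I(v,w)=\int_a^b\big[g(v',w')+g(Rv,w)\big]\,dt-\sigma(v(a),w(a))$$

is defined on the space $H$ of $H^1$ vector fields along $\gamma$ with $v(a)\in P$ and $v(b)=0$.

Let $Y_1,\dots,Y_k$ be smooth fields along $\gamma$ spanning $k$-dimensional subspaces $D_t$ on which $g$ is negative definite. Put

$$\begin{aligned}
\mathcal S&=\{v\in H:\ v(a)=0,\ v(t)\in D_t\text{ for all }t\},\\
\mathcal K&=\{v\in H:\ g(v',Y_i)\in H^1,\ \ g(v',Y_i)'=g(v',Y_i')+g(Rv,Y_i)\text{ for all }i\}.
\end{aligned}$$

We write $n_-$ and $n_+$ for the index and coindex of a symmetric bilinear form.

**Theorem 1** (Piccione–Tausk [11, Theorem 5.2]). *If $\gamma(b)$ is not $\mathcal P$-focal, then*

$$i_{\rm Maslov}(\gamma)=n_-(I|_{\mathcal K})-n_+(I|_{\mathcal S})-n_-(g|_P),$$

*and all the terms are finite.*

The Maslov index, introduced in this setting by Helfer [4], is recalled in §2. Nothing is assumed about the interior focal points, which may be degenerate and may accumulate. The form $I|_{\mathcal S}$ may also be degenerate.

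### Earlier proofs

I know of two routes to this theorem.

*Counting jumps.* The original proof [11] follows $n_-(I|_{\mathcal K})$ as the interval grows. It uses differentiable families of Fredholm forms on varying Hilbert subspaces, a formula for the jump of their index, and the classical Morse index theorem for an auxiliary reduced system. Real-analytic approximation handles non-isolated focal points. A further limit handles degenerate $I|_{\mathcal S}$.

*Spectral flow.* Piccione, Portaluri and Tausk [10] express an index minus a coindex of this kind as a relative index of a Fredholm form, and identify the Maslov index with a spectral flow. Giambò, Piccione and Portaluri [3] use this route, with partial signatures, to treat fixed endpoints that may be conjugate. Zhu [16] proves a spectral flow formula for general boundary conditions. Musso, Pejsachowicz and Portaluri [9] identify the spectral flow with a winding number, and Waterstraat [15] gives a short K-theoretic proof of their theorem. To obtain Theorem 1 from a spectral flow formula, one must still convert the spectral flow into the indices on $\mathcal K$ and $\mathcal S$.

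### What is new

The contribution of this paper is the proof. It shows that the classical method of broken Jacobi fields works for indefinite metrics, although the classical proof had been regarded as not adaptable to this setting (see the introduction of [12]).

Cut $[a,b]$ into $N$ sufficiently short equal pieces, and let $E\subset H$ be the space of fields that are Jacobi on each piece. We prove

$$n_-(I|_{\mathcal K})-n_+(I|_{\mathcal S})\;=\;n_-(I|_E)-(N-1)k\;=\;i_{\rm Maslov}(\gamma)+n_-(g|_P).\tag{1}$$

To my knowledge, the first equality and the resulting proof of Theorem 1 are new. The proof uses no compact or Fredholm operators, relative indices, spectral flow, crossing forms, perturbation of the data, or earlier index theorem. The degenerate cases need no separate treatment. The same argument proves the version for symplectic differential systems [11, Theorem 6.4] under weaker regularity assumptions.

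Several ingredients are borrowed:

- Broken Jacobi fields go back to Morse [8]; see Milnor [7, §15].
- Reading a Maslov index from finite-dimensional quadratic forms is a familiar idea from Duistermaat [2], Viterbo [14], Robbin–Salamon [13] and Barge–Lannes [1]. Step 2 below is an instance of it.
- The boundary term $\Theta$ in Step 2 appears in [11, §5.4].
- Lemma 3 is standard linear algebra; compare [10, §2.2].
- Testing $w_++w_-$ against $w_+-w_-$ is a standard device for saddle points; compare Lazer [5].

We prove what we use from these sources.

## 2. The setting

It costs nothing to work with a general symplectic system. Let $\langle\cdot,\cdot\rangle$ be the Euclidean product on $\mathbb R^n$, and identify symmetric matrices with bilinear forms. The data on $[a,b]$ are:

- a $C^1$ path $G$ of invertible symmetric matrices of index $k$;
- continuous paths of matrices $A$ and $C$, with $C$ symmetric;
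- a subspace $P\subset\mathbb R^n$ on which $G(a)$ is nondegenerate, and a symmetric bilinear form $\sigma$ on $P$;
- $C^1$ fields $Y_1,\dots,Y_k$ spanning $k$-dimensional subspaces $D_t$ on which $G(t)$ is negative definite.

In a parallel frame along $\gamma$, the situation of Theorem 1 is the case $G=g$, $A=0$, $C=gR$.

Set

$$p_v=G(v'-Av),\qquad L(v,w)=\langle p_v,\,w'-Aw\rangle+\langle Cv,w\rangle .$$

The expression $L$ is symmetric in $v$ and $w$. For $t\in(a,b]$ define

$$\begin{gathered}
\widehat H_t=\{v\in H^1([a,t];\mathbb R^n):v(a)\in P\},\qquad H_t=\{v\in\widehat H_t:v(t)=0\},\\
I_t(v,w)=\int_a^tL(v,w)-\sigma(v(a),w(a)).
\end{gathered}$$

Let $\mathcal S_t$ be the space of $D$-valued fields in $H^1_0([a,t];\mathbb R^n)$. Let $\mathcal K_t$ be its $I_t$-orthogonal space in $H_t$.

This agrees with the definition of $\mathcal K$ in §1. Indeed, $\mathcal S_t$ consists of the fields $\sum f_iY_i$ with $f_i\in H^1_0$, and

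$$L(v,fY_i)=f'\langle p_v,Y_i\rangle+fL(v,Y_i).$$

So $v$ is orthogonal to $\mathcal S_t$ exactly when each $\langle p_v,Y_i\rangle$ has weak derivative $L(v,Y_i)$, a square-integrable function.

### Jacobi fields

A field $J$ is *Jacobi* if $(J,p_J)$ solves

$$v'=Av+G^{-1}p,\qquad p'=Cv-A^{T}p.\tag{2}$$

For such a field and any $w\in H^1$,

$$L(J,w)=\langle p_J,w\rangle'.\tag{3}$$

Let $\mathcal J$ be the $n$-dimensional space of Jacobi fields satisfying

$$J(a)\in P,\qquad \langle p_J(a),x\rangle+\sigma(J(a),x)=0\quad\text{for all }x\in P.$$

By restriction we regard $\mathcal J$ as a subspace of each $\widehat H_t$. The instant $t$ is *focal* if $\mathcal J\cap H_t\ne0$. By (3),

$$I_t(J,w)=\langle p_J(t),w(t)\rangle\qquad(J\in\mathcal J,\ w\in\widehat H_t).\tag{4}$$

Since $I_t$ is symmetric, the spaces

$$\ell(t)=\{(J(t),p_J(t)):J\in\mathcal J\}\subset\mathbb R^n\times\mathbb R^n$$

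form a continuous path of Lagrangian subspaces.

### The Maslov index

For a symmetric matrix $\Theta$, let $U_\Theta$ be the set of Lagrangians $\lambda$ on which $(x,p)\mapsto p+\Theta x$ is an isomorphism onto $\mathbb R^n$. Let $q_\Theta(\lambda)$ be the quadratic form $\langle p+\Theta x,x\rangle$ on $\lambda$. The open sets $U_\Theta$ are the domains of the standard charts, and they cover the Lagrangian Grassmannian.

The Maslov index $\mu$ relative to $0\times\mathbb R^n$ is the function of continuous paths that is additive under concatenation and satisfies

$$\mu(\lambda|_{[r,s]})=n_+\big(q_\Theta(\lambda(s))\big)-n_+\big(q_\Theta(\lambda(r))\big)\quad\text{whenever }\lambda([r,s])\subset U_\Theta.\tag{5}$$

This is the usual description in charts. For completeness, the appendix checks that it is consistent and agrees with the homological definition used in [6, 11]. By definition, $i_{\rm Maslov}(\gamma)=\mu(\ell|_{[a+\varepsilon,b]})$ for small $\varepsilon>0$.

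Theorem 1 and [11, Theorem 6.4] are therefore special cases of the following statement.

**Theorem 2.** *No instant $t>a$ close to $a$ is focal. If $b$ is not focal, then for all small $\varepsilon>0$,*

$$\mu(\ell|_{[a+\varepsilon,b]})=n_-(I_b|_{\mathcal K_b})-n_+(I_b|_{\mathcal S_b})-n_-(G(a)|_P),$$

*and all the terms are finite.*

## 3. Two lemmas

When the form is understood, $n_\pm(X)$ refers to its restriction to the subspace $X$. These numbers add over orthogonal direct sums. "Nondegenerate" means that the kernel is zero.

**Lemma 3.** *Let $B$ be a nondegenerate symmetric bilinear form of finite index on a real vector space $V$. For every finite-dimensional subspace $F\subset V$,*

$$n_-(F^\perp)-n_+(F)=n_-(V)-\dim F .$$

*Proof.* Write $F=F_0\oplus F_1$ with $F_0=F\cap F^\perp$, and let $d=\dim F_0$. Then $B$ is nondegenerate on $F_1$.

Since $B$ is nondegenerate, the map $V\to F^*$, $v\mapsto B(v,\cdot)|_F$, is onto. Hence there is a $d$-dimensional subspace $F_0'$ orthogonal to $F_1$ and dually paired with $F_0$. On $U=F_0\oplus F_0'$ the form has block matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, which is nondegenerate of index $d$.

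Put $X=(F_1\oplus U)^\perp$. Then $V=F_1\oplus U\oplus X$ orthogonally, and $F^\perp=F_0\oplus X$. Therefore

$$n_-(V)=n_-(F_1)+d+n_-(F^\perp).$$

Finally, $n_-(F_1)+d=\dim F-n_+(F)$. ∎

Let $\pi_-(t)$ be the $G(t)$-orthogonal projection onto $D_t$, and let $\pi_+=1-\pi_-$. These projections are $C^1$. Since $\dim D_t=k$, the form $\pm G$ is positive definite on the image of $\pi_\pm$. For a field $w$, write $w_\pm=\pi_\pm w$.

**Lemma 4.** *There are $c,\delta>0$ such that, for every interval $[r,s]\subset[a,b]$ with $0<s-r\le\delta$ and every nonzero $w\in H^1_0([r,s];\mathbb R^n)$,*

$$\pm\int_r^sL(w_\pm,w_\pm)\ge c\int_r^s|w_\pm'|^2\tag{6}$$

*and*

$$\int_r^sL(w,\,w_+-w_-)>0.\tag{7}$$

*Proof.* Let $u=w_\pm$. Differentiating $u=\pi_\pm u$ shows that both $u'$ and $u'-Au$ equal $\pi_\pm u'+O(|u|)$, uniformly on $[a,b]$. As $\pm G$ is uniformly positive on the image of $\pi_\pm$, we have almost everywhere

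$$\pm L(u,u)\ \ge\ 4c|u'|^2-c_1\big(|u||u'|+|u|^2\big)\ \ge\ 2c|u'|^2-c_2|u|^2,$$

where $c,c_1,c_2>0$ depend only on the data. The Poincaré inequality gives $\int_r^s|u|^2\le\delta^2\int_r^s|u'|^2$. So (6) holds as soon as $c_2\delta^2\le c$.

Inequality (7) follows, because $L(w,w_+-w_-)=L(w_+,w_+)-L(w_-,w_-)$. ∎

## 4. Proof of Theorem 2

### Broken Jacobi fields

Let $0<s-r\le\delta$. By (3) and (7), no nonzero Jacobi field vanishes at both $r$ and $s$. Thus, if $\Phi=(\Phi_{ij})$ is the flow of (2) from time $r$ to time $s$, written in $n\times n$ blocks, then $\Phi_{12}$ is invertible. So there is exactly one Jacobi field with prescribed values at $r$ and $s$, and

$$p_J(r)=\Phi_{12}^{-1}\big(J(s)-\Phi_{11}J(r)\big).\tag{8}$$

In particular, $p_J(r)$ and $p_J(s)$ depend continuously on $r,s,J(r),J(s)$.

Given $t\in(a,b]$ and an integer $N\ge(t-a)/\delta$, take the nodes $t_j=a+j(t-a)/N$ for $0\le j\le N$. Let $\widehat E_t\subset\widehat H_t$ consist of the fields that are Jacobi between consecutive nodes, and put $E_t=\widehat E_t\cap H_t$. The values at the nodes identify $\widehat E_t$ with $P\times(\mathbb R^n)^N$.

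For $v\in\widehat E_t$ and $w\in\widehat H_t$, formula (3) gives

$$\begin{aligned}
I_t(v,w)={}&-\langle p_v(a),w(a)\rangle-\sigma(v(a),w(a))\\
&+\sum_{j=1}^{N-1}\langle p_v(t_j^-)-p_v(t_j^+),\,w(t_j)\rangle+\langle p_v(t),w(t)\rangle .
\end{aligned}\tag{9}$$

Three facts can be read off from (9).

**(a)** If $W$ is the space of $H^1$ fields vanishing at all nodes, then $H_t=E_t\oplus W$, and the sum is $I_t$-orthogonal.

**(b)** A field $v\in\widehat E_t$ is $I_t$-orthogonal to $E_t$ if and only if $v\in\mathcal J$. Indeed, orthogonality says that $p_v$ has no jumps and that the initial condition holds. In particular, $I_t|_{E_t}$ has kernel $\mathcal J\cap H_t$, so it is nondegenerate exactly when $t$ is not focal.

**(c)** For fixed $N$, the form $I_t|_{\widehat E_t}$, viewed on $P\times(\mathbb R^n)^N$, depends continuously on $t$.

Below, $n_\pm$ of a subspace of $H_t$ always refers to $I_t$.

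### Step 1. The spaces $\mathcal K_t$ and $\mathcal S_t$

*If $t$ is not focal, then $n_-(\mathcal K_t)$ and $n_+(\mathcal S_t)$ are finite, and for every $N\ge (t-a)/\delta$,*

$$\nu(t):=n_-(\mathcal K_t)-n_+(\mathcal S_t)=n_-(E_t)-(N-1)k.\tag{10}$$

*Proof.* Let $W_-=W\cap\mathcal S_t$, and let $V$ be its $I_t$-orthogonal space in $H_t$. The form $I_t$ is bounded on $H_t$. By (6), $-I_t$ is an inner product on the closed subspace $W_-$, equivalent to the $H^1$ product. The Riesz theorem, applied to the functionals $I_t(v,\cdot)|_{W_-}$, therefore gives $H_t=W_-\oplus V$.

Combining this with (a) and the inclusions $E_t\subset V$ and $W_-\subset\mathcal S_t$, we get orthogonal decompositions

$$V=E_t\oplus(W\cap V),\qquad \mathcal S_t=W_-\oplus F,\quad\text{where }F=\mathcal S_t\cap V.$$

Consider the first decomposition. If $0\neq w\in W\cap V$, then $w_-\in W_-$, so $I_t(w,w_-)=0$. By (7),

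$$I_t(w,w)=I_t(w,w_+-w_-)>0.$$

Together with (b), this shows that $I_t|_V$ is nondegenerate and $n_-(V)=n_-(E_t)<\infty$.

The second decomposition shows that $n_+(F)=n_+(\mathcal S_t)$, and that the orthogonal space of $F$ in $V$ is $\mathcal K_t$. Evaluation at the interior nodes gives

$$F\cong\mathcal S_t/W_-\cong D_{t_1}\times\dots\times D_{t_{N-1}},$$

so $\dim F=(N-1)k$. Now (10) is Lemma 3 for $F\subset V$. ∎

### Step 2. The Maslov index

*Fix $N\ge(b-a)/\delta$. For all $a<r<s\le b$, focal or not,*

$$n_-(E_s)-n_-(E_r)=\mu(\ell|_{[r,s]}).\tag{11}$$

*Proof.* Both sides add under subdivision of $[r,s]$, so we may assume that $\ell([r,s])$ lies in a single $U_\Theta$. For $t\in[r,s]$, consider on $\widehat E_t$ the form

$$B_t(v,w)=I_t(v,w)+\langle\Theta v(t),w(t)\rangle .$$

By (4),

$$B_t(J,w)=\langle p_J(t)+\Theta J(t),\,w(t)\rangle\qquad(J\in\mathcal J).$$

Since $\ell(t)\in U_\Theta$, the map $J\mapsto p_J(t)+\Theta J(t)$ is an isomorphism $\mathcal J\to\mathbb R^n$. Hence:

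- The restriction of $B_t$ to $\mathcal J\cong\ell(t)$ is $q_\Theta(\ell(t))$.
- The $B_t$-orthogonal space of $\mathcal J$ is $E_t$, on which $B_t=I_t$.
- $B_t$ is nondegenerate. Indeed, a field $J$ in its kernel lies in $\mathcal J$ by (b). Then $p_J(t)+\Theta J(t)=0$, so $J=0$.

Lemma 3 for $\mathcal J\subset\widehat E_t$ gives

$$n_-(E_t)-n_+\big(q_\Theta(\ell(t))\big)=n_-(B_t)-n .$$

By (c), $B_t$ is a continuous path of nondegenerate forms on a fixed finite-dimensional space. So the right side is constant on $[r,s]$, and (11) follows from (5). ∎

### Step 3. The initial value

*If $t>a$ is close to $a$, then $t$ is not focal and $\nu(t)=n_-(G(a)|_P)$.*

*Proof.* For $t-a\le\delta$ we may take $N=1$. Then $E_t\cong P$ consists of the Jacobi fields with $J(a)=x\in P$ and $J(t)=0$. By (8) and (9), with $\Phi$ the flow from $a$ to $t$,

$$I_t(J,J)=\langle\Phi_{12}^{-1}\Phi_{11}x,x\rangle-\sigma(x,x).$$

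As $t\to a$, equation (2) gives $\Phi_{11}\to1$ and $\Phi_{12}/(t-a)\to G(a)^{-1}$. Hence $(t-a)I_t|_{E_t}$ converges to the nondegenerate form $G(a)|_P$.

For $t$ near $a$, the form $I_t|_{E_t}$ is therefore nondegenerate of index $n_-(G(a)|_P)$. The claim follows from (b) and from (10) with $N=1$. ∎

### Conclusion

Fix $N\ge(b-a)/\delta$. For small $\varepsilon>0$, Steps 2, 1 and 3 give in turn

$$\mu(\ell|_{[a+\varepsilon,b]})=n_-(E_b)-n_-(E_{a+\varepsilon})=\nu(b)-\nu(a+\varepsilon)=\nu(b)-n_-(G(a)|_P).$$

This proves Theorem 2, and with it Theorem 1 and formula (1). ∎

## 5. Two complements

**A second end manifold.** The extension [11, Theorem 5.9] follows by the short argument given there, which we repeat. Let $\sigma_Q$ be a symmetric form on a subspace $Q\subset\mathbb R^n$. Geometrically, these are the second fundamental form and the tangent space of the final manifold. Put

$$H^Q=\{v\in\widehat H_b:v(b)\in Q\},\qquad I^Q(v,w)=I_b(v,w)+\sigma_Q(v(b),w(b)),$$

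and let $\mathcal K^Q$ be the orthogonal space of $\mathcal S_b$ in $H^Q$.

Suppose that $b$ is not focal. Then $J\mapsto J(b)$ identifies $\mathcal J\cap H^Q$ with $Q$. By (4), there is an $I^Q$-orthogonal decomposition

$$\mathcal K^Q=\mathcal K_b\oplus(\mathcal J\cap H^Q).$$

On the second summand, $I^Q$ corresponds to the form $\tau$ on $Q$ given by $\tau(x,x)=\sigma_Q(x,x)+\langle p_J(b),x\rangle$, where $J(b)=x$. Theorem 2 now yields

$$\mu(\ell|_{[a+\varepsilon,b]})=n_-(I^Q|_{\mathcal K^Q})-n_+(\mathcal S_b)-n_-(G(a)|_P)-n_-(\tau).$$

**A focal endpoint.** The hypothesis on $b$ was used only to make $I_b|_V$ nondegenerate in Step 1. In general this form has kernel $\mathcal J\cap H_b$, which meets $F$ in $\mathcal J\cap\mathcal S_b$. Apply Lemma 3 to the image of $F$ in the quotient of $V$ by this kernel. Indices and coindices are unchanged, while $\dim F$ drops by $\dim(\mathcal J\cap\mathcal S_b)$. So, with the endpoint convention (5), we have for every $b$

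$$\mu(\ell|_{[a+\varepsilon,b]})=n_-(\mathcal K_b)-n_+(\mathcal S_b)-\dim(\mathcal J\cap\mathcal S_b)-n_-(G(a)|_P).$$

Index theorems with degenerate endpoints were obtained by other methods in [3, 16].

## Appendix. The chart description of the Maslov index

This appendix concerns only the definition of $\mu$. Let $\Lambda$ be the Lagrangian Grassmannian, and let $\Lambda_0$ be the set of Lagrangians transverse to $0\times\mathbb R^n$. In [6, 11], the Maslov index of a path with endpoints in $\Lambda_0$ is its class in $H_1(\Lambda,\Lambda_0)\cong\mathbb Z$, where one positive transverse crossing of $\Lambda\setminus\Lambda_0$ counts as $1$.

*The charts cover $\Lambda$.* Write $\lambda=\{(Xu,Yu):u\in\mathbb R^n\}$, so that $X^TY=Y^TX$. Then $(Y+iX)^*(Y+iX)=X^TX+Y^TY$ is positive definite. Thus $\det(Y+sX)$ is a nonzero polynomial in $s$, and $\lambda\in U_{s\cdot1}$ for some real $s$.

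In the coordinates $x$ and $y=p+\Theta x$, the elements of $U_\Theta$ are the graphs $x=Zy$ of symmetric matrices $Z$, and $q_\Theta=Z$. This is the chart $\phi_{L_0,L_1}$ of [11] with $L_1=\{p=-\Theta x\}$. A graph lies in $\Lambda_0$ exactly when $Z$ is invertible.

*Rule (5) is consistent.* Let $\Theta'=\Theta+T$. The graph of $Z$ lies in $U_{\Theta'}$ exactly when $1+TZ$ is invertible, and $q_{\Theta'}=Z+ZTZ$ in the coordinate $y$. In that case the form

$$B=\begin{pmatrix}T&1\\1&-Z\end{pmatrix}$$

on $\mathbb R^{2n}$ is nondegenerate, and $B\big((Zy,y),(x',y')\big)=\langle(1+TZ)y,x'\rangle$. For $F=\{(Zy,y):y\in\mathbb R^n\}$ we get $B|_F=q_{\Theta'}$, $F^\perp=0\times\mathbb R^n$ and $B|_{F^\perp}=-Z$. Lemma 3 gives

$$n_+(q_\Theta)-n_+(q_{\Theta'})=n_-(B)-n,$$

which is locally constant on $U_\Theta\cap U_{\Theta'}$. So (5) does not depend on the chart, and by subdivision it defines an additive function $\mu$ on all paths.

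*The two definitions agree.* The function $\mu$ is invariant under homotopies with fixed endpoints: cut a homotopy into small squares, each mapped into one chart. It also vanishes on paths in $\Lambda_0$. Hence it defines a homomorphism $H_1(\Lambda,\Lambda_0)\to\mathbb Z$. This homomorphism takes the value $1$ on the positive crossing $Z(s)=\operatorname{diag}(s,1,\dots,1)$, $-1\le s\le1$. It is therefore the isomorphism used in [6, 11].
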